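\documentclass[12pt,fleqn]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sj}{\sigma_{\mathrm{JM}}}

\begin{document}

\title{Painlev\'e III asymptotics of perturbed Jacobi Hankel determinants from a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeng, Xu and Zhao expressed the asymptotics, as $n\to\infty$ and $t\to1^+$, of the Hankel determinants of the weight
$$w(x;t)=(1-x^2)^{\beta}(t^2-x^2)^\alpha h(x),\quad x\in(-1,1),$$
through a $\sigma$-function of the Painlev\'e III equation. We give an elementary proof of their theorem, for all $\beta>-1$ and $\alpha+\beta>-1$, with no relation imposed between $n$ and $t$. No Riemann-Hilbert problem is used. The uniformity comes from a Riccati equation whose forcing term is a multiple of a variance, and this variance is at most $1/4$. The Painlev\'e equation, the absence of poles and both boundary conditions are proved as well. The boundary condition at the origin is corrected for $\alpha+\beta\le0$.
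\end{abstract}

\section{Introduction and statement of results}

Fix $\beta>-1$ and $\alpha>-1-\beta$, and let $h$ be positive on $[-1,1]$ and analytic near this interval. For $t>1$, consider the weight
\begin{equation}\label{weight}
w(x;t)=(1-x^2)^{\beta}(t^2-x^2)^\alpha h(x),\quad x\in(-1,1),
\end{equation}
and its Hankel determinants $D_n(t)=D_n[w(\cdot\,;t)]$, where
\begin{equation}\label{hankel}
D_n[w]=\det\left(\int x^{j+k}w(x)\,dx\right)_{j,k=0}^{n-1}
=\frac1{n!}\int\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^n w(x_j)\,dx_j .
\end{equation}
The exponent of $w$ at the hard edges $\pm1$ is $\beta$ for $t>1$ and $\alpha+\beta$ for $t=1$. For fixed $t$, the large-$n$ behavior of $D_n(t)$ is known from Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV} and from Deift, Its and Krasovsky \cite{DIK}.

The transition between the two exponents was found by Zeng, Xu and Zhao \cite[Thm.\,1]{ZXZ}. It is described by a Painlev\'e III function, as are the hard edge gap probability of Tracy and Widom \cite{TW} and the more general averages of Forrester and Witte \cite{FW,FW2}. The proof in \cite{ZXZ}, which is the only one known to us, builds on the paper \cite{XZ} of Xu and Zhao. It needs a model Riemann-Hilbert (RH) problem, its Lax pair and its solvability. It also needs three steepest descent analyses: one for the orthogonal polynomials and one for each boundary condition. Related transitions for Toeplitz determinants were obtained by the RH method in \cite{CIK,CK}.

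There is also an algebraic theory for fixed $n$, going back to Magnus \cite{Mag} and to the ladder operators of Chen and Ismail \cite{CI}. Dai and Zhang \cite{DZ} used it to derive a Painlev\'e VI equation for a Jacobi weight with a third algebraic singularity. Basor, Chen and Haq \cite{BCH} reduced \eqref{weight}, with $h$ constant, to two such weights. For a closely related weight, Min and Chen \cite{MC} obtained Painlev\'e III by keeping the leading order of the rescaled Painlev\'e VI equation. Such a computation identifies the equation. It does not by itself give convergence, boundary conditions, or an error bound that survives when $n^2(t-1)\to\infty$.

In this paper we show that the algebraic identities do give the uniform error bound, and the behavior of the Painlev\'e function at infinity, once one of their terms is read as a variance. This leads to a short proof of the whole of \cite[Thm.\,1]{ZXZ}.

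\subsection{Statement of results}

Throughout, we write
\begin{equation*}
\nu=\alpha+\beta,\qquad \kappa=\frac{\alpha+2\beta}4,\qquad \varphi(t)=t+\sqrt{t^2-1}.
\end{equation*}
The relevant Jimbo-Miwa-Okamoto $\sigma$-form of the Painlev\'e III equation is
\begin{equation}\label{PIII}
(s\sj'')^2+\sj'(\sj-s\sj')(4\sj'-1)-\left(\nu\sj'-\frac\beta4\right)^2=0;
\end{equation}
cf.\ \cite[(3.13)]{Jim}. Our solution of it is explicit. Let
\begin{equation}\label{kernel}
K(x,x')=\int_0^1J_\nu(2\sqrt{rx})J_\nu(2\sqrt{rx'})\,dr,\qquad
\phi_y(x)=\left(1+\frac yx\right)^\alpha-1,
\end{equation}
so that $K$ is the Bessel kernel, and put
\begin{equation}\label{T}
T(y)=1+\sum_{k=1}^\infty\frac1{k!}\int_{(0,\infty)^k}\det\big(K(x_i,x_j)\big)_{i,j=1}^k\prod_{j=1}^k\phi_y(x_j)\,dx_j,
\end{equation}
\begin{equation}\label{sigma}
\sj(s)=\frac s4-s\frac d{ds}\ln T\left(\frac s4\right).
\end{equation}

\begin{thm}\label{main}
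Let $\beta>-1$ and $\nu>-1$, and let $h$ be even. As $n\to\infty$ and $t\to1^+$, in any manner,
\begin{align}
\ln D_n(t)={}&(n+\nu)V_0-\alpha\ln h(t)-\beta\ln h(1)+\frac12\sum_{k=1}^\infty kV_k^2+\left(\nu^2-\frac14\right)\ln\frac n4\nonumber\\
&-(n^2+2n\nu+1)\ln2+\left(n+\nu+\frac12\right)\ln2\pi+2\ln\frac{G(\frac12)}{G(\nu+1)}\label{expansion}\\
&-\frac{\alpha^2}2\ln t+\frac12\big(n\ln\varphi(t)\big)^2-4\int_0^{4n\ln\varphi(t)}\frac{\sj(s^2/16)}s\,ds+o(1).\nonumber
\end{align}
Here $V_k=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}\ln h(\cos\theta)\,d\theta$ and $G$ is the Barnes function. The function $\sj$ is analytic on $(0,\infty)$ and satisfies \eqref{PIII}. As $s\to\infty$,
\begin{equation}\label{bc-infty}
\sj(s)=\frac s4-\frac\alpha2\sqrt s+\frac{\alpha^2+2\alpha\beta}4-\frac{\alpha(\beta^2-\frac14)}{4\sqrt s}+O(s^{-1}).
\end{equation}
As $s\to0^+$, for $\nu$ not an integer,
\begin{equation}\label{bc-zero}
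\sj(s)=\frac{\beta s}{4\nu}+\frac{C\,(s/4)^{1+\nu}}{1-\frac C{1+\nu}(s/4)^{1+\nu}}+O(s^{2+\nu})+O(s^2),
\end{equation}
where
\begin{equation*}
C=C(\alpha,\beta)=\frac{\alpha\,\Gamma(1-\nu)\Gamma(\beta+1)}{\nu\,\Gamma(1-\alpha)\Gamma(\nu+2)\Gamma(\nu+1)}.
\end{equation*}
For integer $\nu$, with $\psi=\Gamma'/\Gamma$ and Euler's constant $\gamma_E$, we have instead
\begin{equation}\label{bc-integer}
\sj(s)=\begin{cases}
\dfrac s4+\dfrac{\alpha s}4\left(\ln\dfrac s4+\psi(\beta+1)+3\gamma_E-1\right)+O(s^2\ln^2s),&\nu=0,\\[3mm]
\dfrac{\beta s}{4\nu}+O(s^2)+O(s^{1+\nu}\ln s),&\nu=1,2,\dots,
\end{cases}
\end{equation}
and the last error term is absent if $\alpha$ is a positive integer.
\end{thm}

\begin{remark}
Formulas \eqref{PIII}, \eqref{expansion} and \eqref{bc-infty} are those of \cite[Thm.\,1]{ZXZ}; we refer to the arXiv version. There, \eqref{bc-zero} appears with the denominator of the second term replaced by $1$. For $\nu>0$ the two forms are equivalent. For $-1<\nu<0$ and $\alpha\ne0$, the denominator produces a nonzero term of order $s^{2+2\nu}$, which exceeds the stated errors. Likewise, the formula $\sj(s)=s/4+O(s^2)$, given in \cite[Remark 1]{ZXZ} for $\nu=0$, holds only if $\alpha=0$. These corrections are forced, because \eqref{expansion} with $n\ln\varphi(t)$ fixed determines $\sj$. For positive integer $\nu$ the expression for $C$ is undefined.
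\end{remark}

\begin{remark}
As in \cite{ZXZ}, the theorem is stated for even $h$. The proof covers general $h$, with $\alpha\ln h(t)+\beta\ln h(1)$ replaced by $\frac\nu2\ln\big(h(1)h(-1)\big)$. We do not discuss the further results of \cite{ZXZ} on leading coefficients and recurrence coefficients.
\end{remark}

The main step of the proof is Lemma \ref{lem-uniform}. For $h=1$, the determinant splits into two factors, and the logarithmic derivative of each satisfies the Riccati equation \eqref{riccati}. The only other unknown in this equation is the variance of the trace in an ensemble on $(0,1)$, which is at most $1/4$ whatever the weight. The uniform estimate then follows by solving a first order linear equation with constant coefficients.

The other ingredients are familiar. The splitting is that of \cite{BCH}. Lemma \ref{lem-identities} is a condensed form of the ladder operator computations in \cite{DZ,MC}, made after a M\"obius change of variable. Variance bounds by recurrence coefficients are standard; see \cite{PS}, and \cite{BD} for resolvents on mesoscopic scales. The factor $h$ is handled by Johansson's loop equation method \cite{Joh}. For other hard edge statistics, passages from finite ensembles to the Bessel process and to Painlev\'e equations are found in \cite{ABGS,ABKSW}. Everything we need from these sources is proved below. We quote only classical formulas for orthogonal polynomials and special functions.

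Section \ref{sec-bessel} treats the series \eqref{T} near $y=0$. Section \ref{sec-identities} contains the exact identities, and Section \ref{sec-analysis} the estimates drawn from them. The proof of Theorem \ref{main} is completed in Section \ref{sec-proof}.

\section{The Bessel determinant and the $\sigma$-function near the origin}\label{sec-bessel}

A dot will denote $y\,d/dy$, and $c$ a positive constant that may change from line to line. Put $A=1/(\Gamma(\nu+1)\Gamma(\nu+2))$. The power series of $J_\nu$ and the bound $J_\nu(x)=O(x^{-1/2})$ at infinity give
\begin{equation}\label{K-bounds}
\begin{aligned}
&K(x,x')=A(xx')^{\nu/2}\big(1+O(x+x')\big)&&\text{for bounded }x,x',\\
&K(x,x)=O(x^{-1/2})&&\text{as }x\to\infty.
\end{aligned}
\end{equation}
For bounded $y$ with $\operatorname{Re}y\ge0$, we have
\begin{equation}\label{phi-bounds}
x^\nu|\phi_y(x)|\le c\,(x^\nu+x^\beta)\quad(x\le1),\qquad |\phi_y(x)|\le c/x\quad(x\ge1).
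\end{equation}
The determinants in \eqref{T} are Gram determinants, so by Hadamard's inequality they lie between $0$ and $\prod_jK(x_j,x_j)$. Hence the $k$-th term of \eqref{T} is bounded by $c^k/k!$. Thus $T$ is continuous for $\operatorname{Re}y\ge0$ and analytic for $\operatorname{Re}y>0$, with $T(0)=1$. In particular, $\sj(s)$ is defined for small $s>0$.

\begin{prop}\label{prop-zero}
The function $\sj$ satisfies \eqref{bc-zero} and \eqref{bc-integer}.
\end{prop}

\begin{proof}
Let $y\to0^+$. Put $\delta=y+y^{1+\nu}$ if $\nu\ne0$, and $\delta=y|\ln y|$ if $\nu=0$. Note that $\dot\phi_y(x)=\alpha\frac yx(1+\frac yx)^{\alpha-1}$ has constant sign. If $f(x)$ is $O(x^{\nu+1})$ on $(0,1]$ and $O(x^{-1/2})$ on $[1,\infty)$, then
\begin{equation}\label{regular}
\int_0^\infty\dot\phi_yf\,dx=\alpha y\left(\int_0^\infty f(x)\frac{dx}x+O(\delta)\right).
\end{equation}
Indeed, $(1+y/x)^{\alpha-1}-1$ is $O(y/x)$ for $x>y$, while $(0,y)$ contributes $O(y^{1+\nu})$ to the error in the bracket because $\beta,\nu>-1$.

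Consider the term $k=1$ of $\dot T$, and write $K(x,x)=Ax^\nu e^{-x}+f(x)$. Then \eqref{regular} applies to $f$, and
\begin{equation*}
\int_0^\infty f(x)\frac{dx}x=\frac1\nu-A\Gamma(\nu).
\end{equation*}
For $\nu>0$ this follows from $\int_0^\infty J_\nu(x)^2dx/x=1/(2\nu)$; see \cite[\S10.22]{DLMF}. It extends analytically to $\operatorname{Re}\nu>-1$, with the value $1-\gamma_E$ at $\nu=0$. The part $Ax^\nu e^{-x}$ contributes $\alpha yA$ times
\begin{equation*}
\int_0^\infty x^\beta(x+y)^{\alpha-1}e^{-x}dx=\Gamma(\beta+1)\,y^\nu\, U(\beta+1,\nu+1,y),
\end{equation*}
where $U$ is Kummer's function. By its series at the origin \cite[(13.2.42), (13.2.9)]{DLMF}, this equals
\begin{equation*}
\begin{cases}
\Gamma(\nu)+\dfrac{\Gamma(\beta+1)\Gamma(-\nu)}{\Gamma(1-\alpha)}\,y^\nu+O(\delta),&\nu\notin\mathbb Z,\\[2mm]
-\ln y-\psi(\beta+1)-2\gamma_E+O(\delta),&\nu=0,\\[1mm]
\Gamma(\nu)+O(y)+O(y^\nu\ln y)/\Gamma(1-\alpha),&\nu=1,2,\dots.
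\end{cases}
\end{equation*}

Next let $k\ge2$. Separating the first $2\times2$ block by Fischer's inequality and using \eqref{K-bounds}, we get
\begin{equation*}
\det\big(K(x_i,x_j)\big)\le c\,\big(\min(1,x_1)+\min(1,x_2)\big)\prod_jK(x_j,x_j).
\end{equation*}
By the above, the integral of $|\dot\phi_y|$ against $K(x,x)$ is $O(\delta)$. Its integral against $\min(1,x)K(x,x)$ is $O(y)$, by \eqref{regular}. Integration in $dy/y$ gives the same bounds for $|\phi_y|$. So the terms $k\ge2$ together contribute $O(y\delta)$ to $\dot T$.

For $\nu\notin\mathbb Z$ we have therefore shown that
\begin{equation*}
\dot T=\frac\alpha\nu y-Cy^{1+\nu}+O(y\delta),\quad\text{and hence}\quad T=1-\frac C{1+\nu}y^{1+\nu}+O(y).
\end{equation*}
Since $\sj(4y)=y-\dot T/T$, this gives \eqref{bc-zero}. For integer $\nu$, the other two cases and $T=1+O(\delta)$ give \eqref{bc-integer}.
\end{proof}

\section{Orthogonal polynomials and differential identities}\label{sec-identities}

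The $n$-point ensemble of a weight $w$ on a bounded interval $I$ is the probability measure proportional to the integrand in \eqref{hankel}. Let $p_k(x)=\gamma_kx^k+\cdots$ be the orthonormal polynomials, and put $a_n=\gamma_{n-1}/\gamma_n$. The ensemble is determinantal with kernel $\mathcal K(x,x')=\sqrt{w(x)w(x')}\sum_{k<n}p_k(x)p_k(x')$; see \cite{Mehta}. The Christoffel-Darboux formula \cite[(3.2.3)]{Szego},
\begin{equation}\label{CD}
(x-x')\sum_{k<n}p_k(x)p_k(x')=a_n\big(p_n(x)p_{n-1}(x')-p_{n-1}(x)p_n(x')\big),
\end{equation}
gives
\begin{equation}\label{variance}
\Var\sum_jf(x_j)=\frac12\iint|f(x)-f(x')|^2\mathcal K(x,x')^2dx\,dx'\le a_n^2\sup_I|f'|^2,
\end{equation}
with equality for $f(x)=x$. If $x_0$ is the midpoint of $I$, then
\begin{equation}\label{a-bound}
a_n=\int_I(x-x_0)p_np_{n-1}w\,dx\le|I|/2.
\end{equation}

\subsection{Dependence on $t$}

We use the variables
\begin{equation*}
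\tau=\ln\varphi(t),\qquad \ep=t^2-1=\sinh^2\tau,\qquad\rho=\sqrt{\ep(1+\ep)}=\sinh\tau\cosh\tau.
\end{equation*}
For $b>-1$, let $\Delta_{N,b}(\ep)$ be the $N\times N$ Hankel determinant of the weight $\lambda^\beta(\lambda+\ep)^\alpha(1-\lambda)^b$ on $(0,1)$. When $h=1$, the odd moments of \eqref{weight} vanish. Separating even and odd indices and substituting $\lambda=1-x^2$, we find
\begin{equation}\label{split}
D_n(t)\big|_{h=1}=\Delta_{\lceil n/2\rceil,-1/2}(\ep)\,\Delta_{\lfloor n/2\rfloor,1/2}(\ep).
\end{equation}
In the ensemble belonging to $\Delta_{N,b}(\ep)$, define
\begin{equation}\label{m-def}
m=m_N(\ep)=\E\sum_{j=1}^N\frac{\rho^2}{\lambda_j+\ep},\qquad
v=\Var\sum_{j=1}^N\frac{\rho^2}{\lambda_j+\ep},\qquad q=(1-\alpha^2)v.
\end{equation}
Differentiation of the multiple integral gives
\begin{equation}\label{logder}
\rho^2\frac d{d\ep}\ln\Delta_{N,b}=\alpha m .
\end{equation}
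For functions of $\ep$, a prime denotes $d/d\ep$ and a dot denotes $\ep\,d/d\ep$. The two uses of the dot agree when $y=N^2\ep$.

\begin{lem}\label{lem-identities}
For $N\ge1$ and $\ep>0$ we have $0<v\le\frac14$ and
\begin{align}
&\alpha\rho^2m'+m^2+\big(\beta+(\beta+b)\ep\big)m+q=N(N+\nu+b)\rho^2,\label{riccati}\\
&(\dot q-H)^2=\alpha^2(H^2+4qZ),\label{second}
\end{align}
where $Z=(\dot m-N\ep)\big(\dot m+(N+\nu+b)\ep\big)$ and $H=(m-\dot m)(m-\dot m+\beta)-Z+q$.
\end{lem}

\begin{proof}
The substitution $u+\ep=\rho^2/(\lambda+\ep)$ maps $(0,1)$ onto itself. It turns the ensemble into that of the weight
\begin{equation*}
\omega(u)=u^b(1-u)^\beta(u+\ep)^{-2N-\nu-b}=\prod_{i=1}^3|u-z_i|^{\theta_i},\qquad(z_1,z_2,z_3)=(0,1,-\ep).
\end{equation*}
In this proof $p_k$, $\gamma_k$ and $a_N$ refer to $\omega$. By \eqref{variance} and \eqref{a-bound}, $v=\Var\sum u_j=a_N^2\le\frac14$. Heine's formula \cite[(2.2.10)]{Szego} reads
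\begin{equation}\label{heine}
p_N(u)/\gamma_N=\E\prod_j(u-u_j)=u^N-(m-N\ep)u^{N-1}+\cdots.
\end{equation}

All terms of \eqref{riccati} and \eqref{second} are real analytic in $(\beta,b)\in(-1,\infty)^2$, so we may assume that $\beta,b>0$. Put
\begin{equation*}
\mathcal L_i[f]=\theta_i\int_0^1\frac{f\omega\,du}{z_i-u},\quad
R_i=\mathcal L_i[p_N^2],\quad\tilde R_i=\mathcal L_i[p_{N-1}^2],\quad r_i=\mathcal L_i[a_Np_Np_{N-1}].
\end{equation*}
Orthogonality gives $\mathcal L_i[p_jp_k]=p_j(z_i)\mathcal L_i[p_k]$ for $j\le k$. Take $x=z_i$, $x'=u$ in \eqref{CD} and apply $\mathcal L_i$; the result is $\theta_i=a_Np_N(z_i)\mathcal L_i[p_{N-1}]-r_i$. Hence
\begin{equation}\label{quadratic}
r_i(r_i+\theta_i)=vR_i\tilde R_i,\qquad i=1,2,3.
\end{equation}
For a polynomial $f$, the derivatives of $f\omega$ and $uf\omega$ have integral zero. This means that
\begin{equation}\label{parts}
\sum_i\mathcal L_i[f]=\int_0^1f'\omega\,du,\qquad
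\sum_iz_i\mathcal L_i[f]=\int_0^1\big(uf'+(1-\alpha-2N)f\big)\omega\,du.
\end{equation}
Taking $f=p_N^2$ and $f=p_{N-1}^2$, we obtain
\begin{equation}\label{R-linear}
\sum_iR_i=\sum_i\tilde R_i=0,\qquad R_2-\ep R_3=1-\alpha,\qquad\tilde R_2-\ep\tilde R_3=-1-\alpha.
\end{equation}
Taking $f=a_Np_Np_{N-1}$ and using \eqref{heine}, we obtain $\sum_ir_i=N$ and $r_2-\ep r_3=m-N\ep$. Moreover, $\partial_\ep\omega=-\theta_3\omega/(z_3-u)$. Differentiating the orthogonality relations of the monic polynomials of degrees $N$ and $N-1$ in $\ep$ therefore gives $r_3=N-m'$ and $v'=v(\tilde R_3-R_3)$. In particular,
\begin{equation}\label{r-values}
r_1=(1+\ep)m'-m,\qquad r_2=m-\ep m',\qquad r_3=N-m'.
\end{equation}

By \eqref{R-linear},
\begin{equation*}
-\ep R_1\tilde R_1+(1+\ep)R_2\tilde R_2+\rho^2R_3\tilde R_3=(R_2-\ep R_3)(\tilde R_2-\ep\tilde R_3)=\alpha^2-1.
\end{equation*}
Multiply by $v$ and insert \eqref{quadratic} and \eqref{r-values}. The terms in $m'^2$ and $mm'$ cancel, and \eqref{riccati} remains.

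Finally, \eqref{quadratic} and \eqref{r-values} show that $Z=\ep^2vR_3\tilde R_3$ and $H=vR_2\tilde R_2-Z+q$. Put $X=(1-\alpha)\ep v\tilde R_3$ and $Y=(1+\alpha)\ep vR_3$. Then \eqref{R-linear} and the formula for $v'$ give
\begin{equation*}
H=X-Y,\qquad\dot q-H=\alpha(X+Y),\qquad XY=qZ,
\end{equation*}
which proves \eqref{second}.
\end{proof}

\subsection{Dependence on $h$}

Let $V=\ln h$ and $w_\xi=(1-x^2)^\beta(t^2-x^2)^\alpha e^{\xi V}$ for $0\le\xi\le1$. In the $n$-point ensemble of $w_\xi$ we have
\begin{equation}\label{xi-der}
\partial_\xi\ln D_n[w_\xi]=\E\sum_jV(x_j).
\end{equation}

\begin{lem}\label{lem-loop}
For $z\notin[-1,1]$, the sum $S(z)=\sum_j(z-x_j)^{-1}$ satisfies
\begin{equation}\label{loop}
(z^2-1)\,\E\big[S(z)^2\big]=n^2+\E\sum_j\frac{Q(x_j)}{z-x_j},
\end{equation}
where
\begin{equation}\label{Q}
Q(x)=(1-x^2)\frac{w_\xi'(x)}{w_\xi(x)}=-2\nu x+\xi(1-x^2)V'(x)+2\alpha x\,\frac{t^2-1}{t^2-x^2}.
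\end{equation}
\end{lem}

\begin{proof}
Let $f(x)=\frac{1-x^2}{z-x}=x+z+\frac{1-z^2}{z-x}$. Multiply the density by $f(x_j)$, differentiate in $x_j$, integrate, and sum over $j$. There are no boundary terms since $\beta>-1$. Thus
\begin{equation*}
\E\sum_{i,j}\frac{f(x_i)-f(x_j)}{x_i-x_j}+\E\sum_j\frac{Q(x_j)}{z-x_j}=0,
\end{equation*}
where the diagonal terms are $f'(x_j)$. The double sum equals $n^2+(1-z^2)S(z)^2$.
\end{proof}

\section{Asymptotic analysis of the identities}\label{sec-analysis}

In this section $\alpha$, $\beta$ and $b$ are fixed. We begin with the main estimate.

\begin{lem}\label{lem-uniform}
Uniformly for $N\ge1$ and $0<\tau\le1$, we have $m=N\rho+O(1)$. If $\alpha\ne0$, then in the same range
\begin{equation}\label{m-estimate}
m=N\rho-\kappa+O\left(\tau+\frac1{N\tau}\right).
\end{equation}
\end{lem}

\begin{proof}
Let $0<\tau\le2$. Differentiating the definition of $m$, we get
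\begin{equation*}
\rho^2m'=(1+2\ep)m-\E\sum_j\left(\frac{\rho^2}{\lambda_j+\ep}\right)^2+\alpha v=O(m+1),
\end{equation*}
because $0<\rho^2/(\lambda_j+\ep)\le1+\ep$ and $v\le\frac14$. Then \eqref{riccati} gives $m^2-N^2\rho^2=O(1+m+N\rho)$. Since $m>0$, it follows that $m=N\rho+O(1)$.

Now substitute $m=N\rho-\kappa+f(\tau)$, where $f=O(1)$, into \eqref{riccati}. We have $\rho^2\frac d{d\ep}=\frac\rho2\frac d{d\tau}$ and $\frac{d\rho}{d\tau}=1+2\ep$. The terms $N^2\rho^2$ cancel, and so do the terms $N\rho$, since $\frac\alpha2-2\kappa+\beta=0$. What is left is $\frac\alpha2\rho\frac{df}{d\tau}+2N\rho f=O(1+N\rho^2)$, that is,
\begin{equation*}
\alpha\frac{df}{d\tau}+4Nf=O\left(\frac1\tau+N\tau\right).
\end{equation*}
For $\tau\le1$, solve this equation from $\tau_0=\tau/2$ if $\alpha>0$, and from $\tau_0=2\tau$ if $\alpha<0$. In both cases the homogeneous solution decays in the direction of integration, so
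\begin{equation*}
|f(\tau)|\le|f(\tau_0)|\,e^{-2N\tau/|\alpha|}+\frac cN\left(\frac1\tau+N\tau\right).
\end{equation*}
As $f(\tau_0)=O(1)$, this proves \eqref{m-estimate}.
\end{proof}

For bounded $N\tau$ we use the classical hard edge limit.

\begin{lem}\label{lem-limit}
As $N\to\infty$, the functions $T_N(y)=\Delta_{N,b}(y/N^2)/\Delta_{N,b}(0)$ converge to $T(y)$, uniformly on bounded subsets of $\operatorname{Re}y\ge0$. Moreover, $T(y)>0$ for $y\ge0$.
\end{lem}

\begin{proof}
We have $T_N(y)=\E\prod_j\big(1+\phi_y(N^2\lambda_j)\big)$ in the ensemble of the Jacobi weight $\lambda^\nu(1-\lambda)^b$. So $T_N$ is given by \eqref{T} with $K$ replaced by $K_N(x,x')=N^{-2}\mathcal K(x/N^2,x'/N^2)$, extended by zero outside $(0,N^2)^2$.

The squared norm of $P_k^{(\nu,b)}(1-2\lambda)$ for this weight is asymptotic to $1/(2k)$ \cite[(4.3.3)]{Szego}. The Mehler-Heine formula \cite[Thm.\,8.1.1]{Szego} states that
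\begin{equation*}
k^{-\nu}P_k^{(\nu,b)}(1-2x/k^2)\to j_\nu(x):=x^{-\nu/2}J_\nu(2\sqrt x),
\end{equation*}
uniformly for bounded $x$. Summing over $k<N$ produces a Riemann sum. Hence, uniformly for bounded $x,x'$,
\begin{equation}\label{kernel-limit}
\frac{K_N(x,x')}{(xx')^{\nu/2}}\to\int_0^12r^{2\nu+1}j_\nu(r^2x)j_\nu(r^2x')\,dr=\frac{K(x,x')}{(xx')^{\nu/2}}.
\end{equation}

To control large $x$, apply the first assertion of Lemma \ref{lem-uniform} with $(\alpha,\beta)$ replaced by $(0,\nu)$ and $\ep=M/N^2\le1$. Each $\lambda_j\le\ep$ contributes at least $\frac12$ to the sum in \eqref{m-def}, so
\begin{equation*}
\int_0^MK_N(x,x)\,dx\le c\sqrt M,\qquad M\ge1.
\end{equation*}
For $M>N^2$ this is trivially true, the total mass being $N$. Summation over dyadic intervals gives
\begin{equation}\label{tail}
\int_M^\infty K_N(x,x)\frac{dx}x\le cM^{-1/2},\qquad M\ge1.
\end{equation}
By \eqref{phi-bounds}, \eqref{kernel-limit}, \eqref{tail} and Hadamard's inequality, the $k$-th term of the series for $T_N$ is bounded by $c^k/k!$ and converges uniformly to that for $T$. This proves the convergence. For $y\ge0$, Jensen's inequality gives
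\begin{equation*}
\ln T_N(y)\ge\alpha\int_0^\infty\ln(1+y/x)K_N(x,x)\,dx,
\end{equation*}
and the right-hand side is bounded in $N$ by \eqref{kernel-limit} and \eqref{tail}. Hence $T(y)>0$.
\end{proof}

The last lemma shows that $h$ does not interact with the transition.

\begin{lem}\label{lem-h}
As $n\to\infty$ and $t\to1^+$, in any manner,
\begin{equation*}
\ln\frac{D_n[w_1]}{D_n[w_0]}=(n+\nu)V_0-\frac\nu2\big(V(1)+V(-1)\big)+\frac12\sum_{k=1}^\infty kV_k^2+o(1).
\end{equation*}
\end{lem}

\begin{proof}
Take any sequence along which $n\to\infty$, $t\to1^+$ and $\xi\to\xi_0\in[0,1]$. Put $W=\E S$ and $F(z)=(z^2-1)^{-1/2}$, with $F(z)\sim1/z$ at infinity. By \eqref{variance} and \eqref{a-bound}, $\E[S^2]=W^2+O(1)$, locally uniformly off $[-1,1]$. If $\Lambda_n$ is the mean of the probability measure $\frac1n\sum_j\delta_{x_j}$, then \eqref{loop} becomes
\begin{equation}\label{loop2}
(W-nF)\left(\frac Wn+F\right)=F^2\int\frac{Q(x)\,d\Lambda_n(x)}{z-x}+O\left(\frac1n\right).
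\end{equation}
By \eqref{Q}, $Q$ is uniformly bounded, so $(W/n)^2\to F^2$. Every weak limit point of $\Lambda_n$ thus has Stieltjes transform $F$. Hence $\Lambda_n$ tends to the arcsine law $\Lambda$, and $W/n\to F$ locally uniformly.

Further, $Q$ tends to $Q_0=-2\nu x+\xi_0(1-x^2)V'$ locally uniformly in $(-1,1)$, and $\Lambda$ has no mass at $\pm1$. Using \eqref{loop2} once more, we obtain, locally uniformly,
\begin{equation*}
W(z)-nF(z)\to\frac{F(z)}2\int\frac{Q_0(x)\,d\Lambda(x)}{z-x}.
\end{equation*}
Multiply by $V(z)/(2\pi i)$ and integrate along a loop around $[-1,1]$. With $x=\cos\theta$ we have $V(x)=V_0+2\sum_{k\ge1}V_k\cos k\theta$, and the usual integral relating the two kinds of Chebyshev polynomials gives
\begin{equation*}
\frac1{2\pi i}\oint\frac{V(z)F(z)}{z-x}\,dz=\int\frac{V(x')-V(x)}{x'-x}\,d\Lambda(x')=2\sum_{k\ge1}V_k\frac{\sin k\theta}{\sin\theta}.
\end{equation*}
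Since $Q_0=-2\nu\cos\theta+2\xi_0\sin\theta\sum_{k\ge1} kV_k\sin k\theta$, it follows that
\begin{equation*}
\E\sum_jV(x_j)-nV_0\to\sum_{k\ge1}\frac{V_k}\pi\int_0^\pi Q_0\,\frac{\sin k\theta}{\sin\theta}\,d\theta
=-2\nu\sum_{k\ge1}V_{2k}+\xi_0\sum_{k\ge1}kV_k^2.
\end{equation*}
The sequence was arbitrary, so the convergence is uniform in $\xi\in[0,1]$. It remains to integrate \eqref{xi-der} and to note that $V(1)+V(-1)=2V_0+4\sum_{k\ge1}V_{2k}$.
\end{proof}

\section{Proof of the theorem}\label{sec-proof}

By Lemma \ref{lem-limit}, $T$ has no zeros on $[0,\infty)$, so $\sj$ is analytic on $(0,\infty)$. Its behavior at the origin is given by Proposition \ref{prop-zero}. It remains to prove \eqref{PIII}, \eqref{bc-infty} and \eqref{expansion}.

If $\alpha=0$, then $T=1$ and $\sj(s)=s/4$, so that \eqref{PIII}, \eqref{bc-infty} and \eqref{one-edge} below are immediate. In proving these three formulas we assume $\alpha\neq0$ and put
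\begin{equation*}
g(y)=\frac{\dot T(y)}{\alpha T(y)},\qquad P(y)=g'(y),\qquad\text{so that}\quad\sj(4y)=y-\alpha g(y).
\end{equation*}

\subsection{The $\sigma$-form of the Painlev\'e III equation}

By \eqref{logder}, $m_N(y/N^2)=(1+y/N^2)\,\dot T_N/(\alpha T_N)$. The convergence in Lemma \ref{lem-limit} takes place in a complex domain, so $m_N(y/N^2)\to g(y)$ for $y>0$, together with all derivatives in $y$. By \eqref{riccati}, the quantities in Lemma \ref{lem-identities} then have limits, for which we keep the same letters:
\begin{equation}\label{limits}
\begin{aligned}
&q=y-\alpha yP-g^2-\beta g,&\qquad&Z=y^2P^2,\\
&H=y\big(1-(2g+\nu)P\big),&&\dot q-H=-\alpha y\dot P.
\end{aligned}
\end{equation}
Dividing the limit of \eqref{second} by $\alpha^2y^2$, we get
\begin{equation}\label{g-form}
\dot P^2=(1-\nu P)^2-4P(1-\alpha P)(g-yP).
\end{equation}
For $s=4y$ we have $4\sj'=1-\alpha P$, $4s\sj''=-\alpha\dot P$ and $\sj-s\sj'=-\alpha(g-yP)$. Thus \eqref{g-form}, multiplied by $\alpha^2/16$, is \eqref{PIII}.

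\subsection{The boundary condition at infinity}

Let $y\ge1$. The limit of \eqref{m-estimate} is
\begin{equation}\label{g-first}
g=\sqrt y-\kappa+O(y^{-1/2}).
\end{equation}
The bound $|q|\le|1-\alpha^2|/4$ also passes to the limit. The first formula in \eqref{limits} then shows that
\begin{equation}\label{eta}
\eta:=P-\frac1{2\sqrt y}=O(y^{-1}).
\end{equation}
In particular, the analytic function $\dot P$ is not identically zero. We may therefore differentiate \eqref{g-form} and cancel $2\dot P$, which gives
\begin{equation*}
\ddot P=4yP-2g-\nu+\nu^2P+4\alpha gP-6\alpha yP^2.
\end{equation*}
Insert \eqref{g-first} and \eqref{eta}. The constant terms add up to $2\kappa-\nu+\frac\alpha2=0$, and so
\begin{equation}\label{eta-eq}
\ddot\eta-4y\eta=O(y^{-1/2}).
\end{equation}

For a large constant $B$, each of the functions $f=\pm\eta-By^{-3/2}$ satisfies $\ddot f\ge4yf$ on $[1,\infty)$, is negative at $1$, and tends to $0$ at infinity. Such a function has no positive maximum. Hence $\eta=O(y^{-3/2})$, and then $\ddot\eta=O(y^{-1/2})$ by \eqref{eta-eq}. Taylor's formula in the variable $\ln y$, with step $y^{-1/2}$, now gives $\dot\eta=O(y^{-1})$. Thus $\dot P=-1/(4\sqrt y)+O(y^{-1})$.

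Finally, solve \eqref{g-form} for $g$, and use $yP+1/(4P)=\sqrt y+y\eta^2/P$. As $y\to\infty$,
\begin{equation*}
g=yP+\frac1{4P}-\kappa+\frac{\beta^2P^2-\dot P^2}{4P(1-\alpha P)}
=\sqrt y-\kappa+\frac{\beta^2-\frac14}{8\sqrt y}+O(y^{-1}).
\end{equation*}
This is \eqref{bc-infty}.

\subsection{Asymptotics of the Hankel determinants}

Put $\ell(z)=\ln T(z^2)$ for $z\ge0$. We claim that
\begin{equation}\label{one-edge}
d_N(\tau):=\ln\frac{\Delta_{N,b}(\sinh^2\tau)}{\Delta_{N,b}(0)}-\ell(N\tau)\to0\qquad\text{as }N\to\infty,\ \tau\to0^+.
\end{equation}
By \eqref{logder}, \eqref{m-estimate} and \eqref{g-first}, for $1/N\le\tau\le1$,
\begin{equation*}
\frac d{d\tau}d_N=2\alpha\left(\frac m\rho-\frac{g(N^2\tau^2)}\tau\right)=O\left(1+\frac1{N\tau^2}\right).
\end{equation*}
Hence, for every $M\ge1$ and $\tau\le1$, with $c$ independent of $M$,
\begin{equation*}
|d_N(\tau)|\le\sup_{[0,M/N]}|d_N|+c\left(\tau+\frac1M\right).
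\end{equation*}
For fixed $M$ the supremum tends to $0$, by Lemma \ref{lem-limit}. Since $M$ is arbitrary, \eqref{one-edge} follows.

By \eqref{g-first}, $\ell'$ is bounded on $[1,\infty)$, so $\ell$ is uniformly continuous on $[0,\infty)$. Both orders $N$ in \eqref{split} satisfy $|N\tau-n\tau/2|\le\tau/2$. Therefore, for $h=1$,
\begin{equation}\label{two-edges}
\ln\frac{D_n(t)}{D_n(1)}=2\ell\left(\frac{n\tau}2\right)+o(1)
=\frac12(n\tau)^2-4\int_0^{4n\tau}\frac{\sj(s^2/16)}s\,ds+o(1).
\end{equation}
The second equality is \eqref{sigma}, integrated with $y=s^2/64$ and $T(0)=1$.

Still for $h=1$, the determinant $D_n(1)$ is the product of the squared norms of the monic Gegenbauer polynomials \cite[(4.3.3), (4.21.6)]{Szego}:
\begin{align*}
D_n(1)&=\prod_{k=0}^{n-1}\frac{\pi\,k!\,\Gamma(k+2\nu+1)}{4^{k+\nu}\,\Gamma(k+\nu+\frac12)\Gamma(k+\nu+\frac32)}\\
&=\frac{\pi^{n+\nu+1/2}}{2^{n^2-n+2n\nu+2\nu^2-\nu}}\,\frac{G(\frac12)^2}{G(\nu+1)^2}\,
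\frac{G(n+1)G(n+2\nu+1)}{G(n+\nu+\frac12)G(n+\nu+\frac32)}.
\end{align*}
The case $\nu=-\frac12$ is understood by continuity. We have used $G(z+1)=\Gamma(z)G(z)$ and the first of the two classical formulas \cite{Barnes}
\begin{align*}
&\pi^zG(\tfrac12)^2G(2z)=2^{(2z-1)(z-1)}G(z)G(z+\tfrac12)^2G(z+1),\\
&\ln\frac{G(n+1+a)}{G(n+1)}=a\left(n\ln n-n+\frac12\ln2\pi\right)+\frac{a^2}2\ln n+o(1).
\end{align*}
By the second, the last quotient in $D_n(1)$ is asymptotic to $n^{\nu^2-1/4}$. So, for $h=1$,
\begin{equation}\label{gegenbauer}
\begin{aligned}
\ln D_n(1)={}&\left(\nu^2-\frac14\right)\ln\frac n4-(n^2+2n\nu+1)\ln2\\
&+\left(n+\nu+\frac12\right)\ln2\pi+2\ln\frac{G(\frac12)}{G(\nu+1)}+o(1).
\end{aligned}
\end{equation}

Now add \eqref{two-edges}, \eqref{gegenbauer} and the formula of Lemma \ref{lem-h}. For even $h$ and $t\to1$,
\begin{equation*}
\frac\nu2\big(V(1)+V(-1)\big)=\alpha\ln h(t)+\beta\ln h(1)+\frac{\alpha^2}2\ln t+o(1).
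\end{equation*}
The sum is therefore \eqref{expansion}, and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes and A. Soor, On a distinguished family of random variables and Painlev\'e equations, arXiv:2009.04760.

\bibitem{ABKSW} T. Assiotis, T. Bothner, J. P. Keating, N. Simm and F. Wei, Painlev\'e representations for joint moments of characteristic polynomials from the orthogonal and unitary symplectic groups, arXiv:2610.29947.

\bibitem{Barnes} E. W. Barnes, The theory of the $G$-function, \emph{Quart. J. Pure Appl. Math.} \textbf{31} (1900), 264--314.

\bibitem{BCH} E. L. Basor, Y. Chen and N. S. Haq, Asymptotics of determinants of Hankel matrices via non-linear difference equations, \emph{J. Approx. Theory} \textbf{198} (2015), 63--110.

\bibitem{BD} J. Breuer and M. Duits, Universality of mesoscopic fluctuations for orthogonal polynomial ensembles, \emph{Comm. Math. Phys.} \textbf{342} (2016), 491--531.

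\bibitem{CI} Y. Chen and M. E. H. Ismail, Jacobi polynomials from compatibility conditions, \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005), 465--472.

\bibitem{CIK} T. Claeys, A. Its and I. Krasovsky, Emergence of a singularity for Toeplitz determinants and Painlev\'e V, \emph{Duke Math. J.} \textbf{160} (2011), 207--262.

\bibitem{CK} T. Claeys and I. Krasovsky, Toeplitz determinants with merging singularities, \emph{Duke Math. J.} \textbf{164} (2015), 2897--2987.

\bibitem{DZ} D. Dai and L. Zhang, Painlev\'e VI and Hankel determinants for the generalized Jacobi weight, \emph{J. Phys. A} \textbf{43} (2010), 055207.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher-Hartwig singularities, \emph{Ann. of Math.} \textbf{174} (2011), 1243--1299.

\bibitem{FW} P. J. Forrester and N. S. Witte, Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PV, PIII, the LUE, JUE and CUE, \emph{Comm. Pure Appl. Math.} \textbf{55} (2002), 679--727.

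\bibitem{FW2} P. J. Forrester and N. S. Witte, Boundary conditions associated with the Painlev\'e III$'$ and V evaluations of some random matrix averages, \emph{J. Phys. A} \textbf{39} (2006), 8983--8995.

\bibitem{Jim} M. Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, \emph{Publ. Res. Inst. Math. Sci.} \textbf{18} (1982), 1137--1161.

\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} \textbf{91} (1998), 151--204.

\bibitem{KMVV} A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, The Riemann-Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, \emph{Adv. Math.} \textbf{188} (2004), 337--398.

\bibitem{Mag} A. P. Magnus, Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials, \emph{J. Comput. Appl. Math.} \textbf{57} (1995), 215--237.

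\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, Amsterdam, 2004.

\bibitem{MC} C. Min and Y. Chen, Painlev\'e VI, Painlev\'e III and the Hankel determinant associated with a degenerate Jacobi unitary ensemble, arXiv:1909.00103.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PS} L. Pastur and M. Shcherbina, Universality of the local eigenvalue statistics for a class of unitary invariant random matrix ensembles, \emph{J. Stat. Phys.} \textbf{86} (1997), 109--147.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, 1975.

\bibitem{TW} C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, \emph{Comm. Math. Phys.} \textbf{161} (1994), 289--309.

\bibitem{XZ} S.-X. Xu and Y.-Q. Zhao, Critical edge behavior in the modified Jacobi ensemble and Painlev\'e equations, \emph{Nonlinearity} \textbf{28} (2015), 1633--1674.

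\bibitem{ZXZ} Z.-Y. Zeng, S.-X. Xu and Y.-Q. Zhao, Painlev\'e III asymptotics of Hankel determinants for a perturbed Jacobi weight, \emph{Stud. Appl. Math.} \textbf{135} (2015), 347--376; arXiv:1412.8586.

\end{thebibliography}

\end{document}
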